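\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\title{Signature pairs and polynomials in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main results of D'Angelo and Lebl on signature
pairs of Hermitian symmetric polynomials. A single formula exhibits every pair
$(A,B)$ with $A+B\ge 2$ as the signature pair of a product of two indefinite
polynomials, one of which does not depend on the pair. The examples in the
stability theorem for rational mappings from $S^{2n-1}$ to hyperquadrics come
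from counting ascents and descents in a list of numbers. This count also lowers
the threshold for stability from $4n^2-2n$ to $n^2+2$.

\medskip

\noindent
{\bf AMS Classification Numbers}: 15B57, 32H35, 32V30.
\end{abstract}

\maketitle

\section{Introduction}

This paper reduces two existence questions about Hermitian forms to counting
signs of coefficients in one variable. We first recall the questions.

A real-valued polynomial on complex Euclidean space can be written
$$ p(Z,\overline Z)=\sum c_{\alpha\beta}Z^\alpha \overline Z^\beta, \eqno(1) $$
where the matrix $(c_{\alpha\beta})$ is Hermitian. The numbers $A$ and $B$ of
its positive and negative eigenvalues make up the {\it signature pair} of $p$.
A multiple of the defining function of the unit sphere with signature pair
$(A,B)$ gives a rational mapping from the sphere to the hyperquadric
$$ HQ(A,B)=\Bigl\{\zeta\in{\bf P}^{A+B-1}:
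\sum_{j\le A}|\zeta_j|^2=\sum_{j>A}|\zeta_j|^2\Bigr\}. $$
One therefore asks which signature pairs occur for products, and which occur
for multiples of this defining function.

The two main results of D'Angelo and Lebl in [DL3] address these questions.
Their Theorem 4.1 says that $(A,B)$ occurs for a product of two indefinite
polynomials exactly when $A+B\ge2$. Their Theorem 8.2, the stability theorem,
concerns $S^{2n-1}$ for $n\ge 2$. For every pair with $A+B\ge 4n^2-2n$ it
decides whether mappings exist and whether their degrees are bounded.
We prove both results in full, as Theorems 3.1 and 5.1.

The proof of the product theorem in [DL3] uses four constructions, for the
pairs $(A,0)$, $(A,1)$, $(1,1)$, and those with $A,B\ge2$. Two of them involve
a small parameter. We replace all four by formula (4), which has integer
coefficients and always has the factor $1-t+t^2$.

The proof of stability in [DL3] starts from the mappings between spheres found
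in [DL1] by means of the postage stamp problem. It adds the vectors $(n,1)$ and
$(1,n)$ to their signature pairs and then estimates which lattice points are
reached. All our examples instead have the form
$$ (x_1+\dots+x_n-1)\,Q(x_1), \qquad x_j=|z_j|^2. $$
The signature pair can be read off from the coefficients of $Q$, and dividing
by $n-1$ with remainder tells us which $Q$ to take. The mappings between
spheres are then a special case of the construction rather than an input to it,
and the threshold drops to $n^2+2$. When $n=2$ we get the range $A+B\ge6$,
which [DL3, Section 7] obtains by a separate analysis.

Several ideas below come from earlier work. The passage from real polynomials
to diagonal Hermitian forms is used throughout [DL1] and [DL3]. We exclude
products of rank one by unique factorization, as [DL3] does, and the case
$A=B=1$ of (4) is the factorization of $1-t^6$ given there. Using widely
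separated terms to force large degree is also from [DL3]. The examples in
[DL1, Theorem 3] are built by two tensoring operations, which in our notation
repeat or halve a coefficient of $Q$. The closest later work is the stability
theorem of Grundmeier, Lebl, and Vivas [GLV, Theorem 9.1], where the source is
a hyperquadric and $A$ and $B$ are large and comparable. They fill out
overlapping squares of lattice points by operations on real polynomials, and
Lemma 5.2 is a one-variable version of that idea. What we add is formula (4)
and the count (8), which keeps track of all cancellation at once.

The stability theorem also includes a degree bound when the target is a sphere.
Such a bound is due to Forstneri\v c [F], and [DL3] quotes an explicit one,
proved in [DL2] from the work of Meylan [M]. So that nothing is left to these
references, Section 4 proves a bound directly. The method there is not new.
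It is Meylan's use of Cramer's rule, arranged on orthogonal tangent lines as by
Chen, Gao, Yin, and Yuan [CGYY, Section 2], who follow the viewpoint of [GN]
and go on to obtain sharper estimates. Our proofs rely only on textbook facts.

\section{Hermitian forms and real polynomials}

We write $Z=(z,z_{n+1})\in{\bf C}^{n+1}$. A polynomial (1) with Hermitian
matrix is called {\it Hermitian symmetric}. It is {\it bihomogeneous} if
$|\alpha|$ and $|\beta|$ have one common value in all its terms. Polynomial
identities in $Z$ and $\overline Z$ remain true when $\overline Z$ is replaced
by an independent variable $\overline W$; this step is called polarization.

Let $p$ be bihomogeneous, with signature pair ${\bf s}(p)=(A,B)$.
Diagonalizing its matrix gives
$$ p=\|f\|^2-\|g\|^2, \eqno(2) $$
where $f$ has $A$ components, $g$ has $B$ components, and these $A+B$
holomorphic polynomials are linearly independent and homogeneous of the same
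degree.

\begin{definition}
We call $p$ {\it indefinite} when $A,B\ge1$. For $p\ne0$, the
{\it projective degree} ${\mathcal D}(p)$ is the degree of the mapping $(f,g)$
after the greatest common divisor of its components has been removed.
\end{definition}

Given a real polynomial $P(x_1,\dots,x_n)$ of degree $d$, put
$$ P^\sharp=|z_{n+1}|^{2d}\,
P\Bigl(\frac{|z_1|^2}{|z_{n+1}|^2},\dots,\frac{|z_n|^2}{|z_{n+1}|^2}\Bigr).
\eqno(3) $$
This polynomial is bihomogeneous. Its matrix is diagonal, with the coefficients
of $P$ as entries. Hence ${\bf s}(P^\sharp)$ counts the positive and the
negative coefficients of $P$, and the components in (2) may be taken to be
monomials. We also have $(PQ)^\sharp=P^\sharp Q^\sharp$. The sphere is defined
by
$$ r=\|z\|^2-|z_{n+1}|^2=(x_1+\dots+x_n-1)^\sharp. $$

\section{Products of indefinite polynomials}

\begin{theorem}
Let $n\ge1$. A pair $(A,B)$ of non-negative integers is the signature pair of a
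product of two indefinite Hermitian symmetric polynomials on ${\bf C}^{n+1}$
if and only if $A+B\ge2$. In that case both factors can be chosen
bihomogeneous, with the first equal to $(1-x_1+x_1^2)^\sharp$.
\end{theorem}

\begin{proof}
Suppose $A+B\ge2$. Changing the sign of the second factor exchanges $A$ and
$B$, so we may assume $A\ge1$. Write $t=x_1$ and put
$$ P(t)=\sum_{j=1}^{A-1}\bigl(1+t^{6j+3}\bigr)
+\sum_{j=1}^{B}\bigl(1-t^{6j}\bigr). \eqno(4) $$
The constant term is $A+B-1>0$, and the other exponents are distinct and at
least $6$. Thus ${\bf s}(P^\sharp)=(A,B)$. Every summand in (4) is divisible by
$1+t^3=(1+t)(1-t+t^2)$. Therefore $P=(1-t+t^2)R$ for a polynomial $R$, and
$$ R(t)=\frac{(1+t)P(t)}{1+t^3}=(A+B-1)(1+t-t^3-t^4)+O(t^6). $$
Both $1-t+t^2$ and $R$ have coefficients of each sign. Applying (3) gives the
required factors.

Conversely, let $r_1$ and $r_2$ be indefinite. Their product is not zero. If
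its matrix had rank one, then polarization would give
$$ r_1(Z,\overline W)\,r_2(Z,\overline W)=\pm h(Z)\overline{h(W)} $$
for a polynomial $h$. By unique factorization we would have
$r_1=u(Z)v(\overline W)$. The matrix of $r_1$ would then have rank one, and
$r_1$ would not be indefinite.
\end{proof}

\begin{example}
For the pair $(2,0)$, formula (4) gives
$$ 1+t^9=(1-t+t^2)(1+t-t^3-t^4+t^6+t^7). $$
\end{example}

\section{Mappings between spheres}

From now on $n\ge2$. This section proves the restrictions that hold when there
is only one negative eigenvalue. We write $\langle\ ,\ \rangle$ for the inner
product on ${\bf C}^n$ and $\partial_v=\sum v_j\,\partial/\partial z_j$. On
${\bf C}^{N+1}$ we use the form
$$ [\zeta,\eta]=\zeta_1\overline\eta_1+\dots+\zeta_N\overline\eta_N
-\zeta_{N+1}\overline\eta_{N+1}. $$

\begin{proposition}
Let $p$ be a bihomogeneous multiple of $r$ with ${\bf s}(p)=(N,1)$, where
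$N\ge1$. Then $N\ge n$ and ${\mathcal D}(p)\le N(N-1)/2$.
\end{proposition}

\begin{proof}
By (2) we have $p(Z,\overline W)=h(Z)\overline{h(W)}\,[F(Z),F(W)]$, where the
components of $F$ are homogeneous of degree $d={\mathcal D}(p)$ and have no
common factor. The irreducible polynomial $r(Z,\overline W)$ divides neither
$h(Z)$ nor $\overline{h(W)}$, so it divides $[F(Z),F(W)]$. Hence $d\ge1$.
Writing $F(z)$ for $F(z,1)$, we also obtain
$$ [F(z),F(w)]=0 \quad\text{whenever}\quad \langle z,w\rangle=1. \eqno(5) $$

We first choose lines on which to use (5). For $z,v\in{\bf C}^n$ let $E(z,v)$
be the span of the vectors $F(z+tv)$, $t\in{\bf C}$. Let $k+1$ be the largest
dimension of these spaces. Call $(z,v)$ {\it good} if

\begin{itemize}
\item[(a)] the mapping $t\mapsto F(z+tv)$ has degree $d$ and no zeros, and
\item[(b)] the vectors $\partial_v^jF(z)$, $0\le j\le k$, are linearly
independent, and hence form a basis of $E(z,v)$.
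\end{itemize}

Each condition holds on a non-empty Zariski open set. For (a), the zero set of
$F$ in ${\bf P}^n$ has codimension at least two, so a general line misses it.
Condition (b) is the non-vanishing of some minor. To satisfy it, take a pair
with $\dim E(z,v)=k+1$. The coordinates of $F(z+tv)$ in a basis of $E(z,v)$ are
linearly independent polynomials. Their Wronskian is therefore nonzero at some
$t_0$, and (b) holds for $(z+t_0v,v)$.

A nonzero holomorphic polynomial $\Phi$ on $n\times n$ matrices cannot vanish
on the unitary group. Otherwise the entire function $H\mapsto\Phi(e^{iH})$
would vanish for all Hermitian $H$, and hence for all $H$. Consequently there
is an orthonormal basis $z,v_1,\dots,v_{n-1}$ of ${\bf C}^n$ for which every
pair $(z,v_i)$ is good.

Put $e_0=F(z)$. By (a) and (5), $e_0\ne0$ and $[e_0,e_0]=0$, so the last
coordinate of $e_0$ is not zero. Each class in $e_0^\perp/{\bf C}e_0$ thus has
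a representative with last coordinate zero. It follows that $[\ ,\ ]$ induces a
positive definite form on this quotient, which has dimension $N-1$. For
$i\ne j$ and $t,u\in{\bf C}$ we have
$$ \langle z+tv_i,z\rangle=\langle z+tv_i,z+uv_j\rangle=1. $$
By (5), the $k$-dimensional spaces $E(z,v_i)/{\bf C}e_0$ are mutually
orthogonal subspaces of the quotient. Therefore
$$ (n-1)k\le N-1. \eqno(6) $$
Since a scalar polynomial of degree $d\ge1$ has a zero, (a) forces $k\ge1$.
Thus (6) gives both $N\ge n$ and $k\le N-1$.

To bound $d$, put $v=v_1$ and $e_i=\partial_v^iF(z)$, and write
$$ F(z+tv)=\sum_{i=0}^k c_i(t)e_i. $$
By (a), the polynomial vector $c=(c_0,\dots,c_k)$ has degree $d$ and no zeros.
For real $u$ we have $\langle z+tv,\,z+u(v-\overline tz)\rangle=1$. Apply (5)
to these two points and differentiate $j$ times in $u$ at $u=0$. We get
$$ \sum_{i=0}^k \bigl[e_i,\ \partial_{v-\overline tz}^{\,j}F(z)\bigr]\,c_i(t)=0,
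\qquad 1\le j\le k. \eqno(7) $$
The brackets in the $j$-th equation are holomorphic polynomials in $t$ of
degree at most $j$. At $t=0$, those with $i\ge1$ form the Gram matrix of
$e_1,\dots,e_k$. This matrix is invertible, because these vectors are
independent in $e_0^\perp/{\bf C}e_0$.

The $k\times(k+1)$ system (7) therefore has rank $k$ over ${\bf C}(t)$. By
Cramer's rule, its vector $\Delta$ of signed maximal minors equals $\lambda c$
for a nonzero rational function $\lambda$. As $c$ has no zeros, $\lambda$ is a
polynomial. Hence
$$ d\le\deg\Delta\le 1+2+\dots+k\le \frac{N(N-1)}2, $$
which is the second assertion.
\end{proof}

\section{Stability}

We turn to the construction of examples.

\begin{definition}
A {\it list} is a sequence $q=(q_0,\dots,q_m)$ of real numbers with
$q_0q_m\ne0$. Put $q_{-1}=q_{m+1}=0$. For $0\le j\le m+1$, the step from
$q_{j-1}$ to $q_j$ is a {\it descent} if $q_{j-1}>q_j$ and an {\it ascent} if
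$q_{j-1}<q_j$. We denote the number of descents by $D$ and the number of
ascents by $U$.
\end{definition}

\begin{lemma}
Let $(q_0,\dots,q_m)$ be a list with $a$ positive and $b$ negative entries, and
put $Q=\sum q_jx_1^j$. Then $rQ^\sharp$ has projective degree $m+1$, and
$$ {\bf s}(rQ^\sharp)=(n-1)(a,b)+(D,U). \eqno(8) $$
\end{lemma}

\begin{proof}
We have
$$ (x_1+\dots+x_n-1)\,Q=\sum_{i=2}^n\sum_{j=0}^m q_j\,x_ix_1^j
+\sum_{j=0}^{m+1}(q_{j-1}-q_j)\,x_1^j. $$
The monomials on the right are distinct, and counting signs gives (8). Since
$q_0q_m\ne0$, the components in (2) include nonzero constant multiples of
$z_{n+1}^{m+1}$ and $z_1^{m+1}$. They therefore have no common factor.
\end{proof}

\begin{lemma}
Suppose a list has a positive entry, and let $\epsilon\in\{0,1\}^2$. By
inserting one more positive entry, and possibly a zero, we can increase $(D,U)$
by exactly $\epsilon$. The same holds for negative entries.
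\end{lemma}

\begin{proof}
Replace the first positive entry $c$ by a block as follows.
$$
\begin{array}{c|cccc}
\epsilon & (0,0) & (1,0) & (0,1) & (1,1)\\ \hline
\text{block} & \ c,\,c\ & \ 2c,\,c\ & \ c/2,\,c\ & \ c,\,0,\,c\
\end{array}
$$
The number preceding $c$ is not positive, so the step into the block is still
an ascent. The step out of the block is unchanged, and the steps inside it
contribute $\epsilon$. For negative entries, apply this to $-q$, for which $D$
and $U$ are exchanged.
\end{proof}

\begin{theorem}
Let $n\ge2$, and let $J(A,B)$ be the set of bihomogeneous Hermitian symmetric
multiples of $r$ whose signature pair is $(A,B)$.
\begin{itemize}
\item $J(0,0)=\{0\}$.
\item $J(A,0)$ and $J(0,A)$ are empty for $A\ge1$.
\item $J(A,1)$ and $J(1,A)$ are empty for $A<n$.
\item $J(A,1)$ and $J(1,A)$ are non-empty for $A\ge n^2-2n+2$, and their
elements have projective degree at most $A(A-1)/2$.
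\item If $A,B\ge2$ and $A+B\ge n^2+2$, then $J(A,B)$ has elements of
arbitrarily large projective degree.
\end{itemize}
\end{theorem}

\begin{proof}
The first item is clear. Since $J(B,A)=-J(A,B)$, we need only treat one of the
two sets in each of the next three. If $r$ divides $\|f\|^2$, then $f(z,1)$
vanishes on the sphere, and so $f=0$ by the maximum principle. This proves the
second item, and with it the case $A=0$ of the third. Proposition 4.1 gives the
rest of the third item and the degree bound in the fourth.

Next let $A\ge n^2-2n+2$, and write
$$ A-1=(n-1)a+\alpha,\qquad 0\le\alpha\le n-2. $$
As $A-1\ge(n-1)^2$, we have $a-1\ge n-2\ge\alpha$. The list $(1)$ has
$(D,U)=(1,1)$. Use Lemma 5.2 to insert $a-1$ positive entries, taking
$\epsilon=(1,0)$ for $\alpha$ of them and $\epsilon=(0,0)$ for the others. By
(8) we obtain an element of $J(A,1)$.

Finally let $A,B\ge2$ and $A+B\ge n^2+2$, and write
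$$ (A-2,B-2)=(n-1)(a,b)+(\alpha,\beta),\qquad 0\le\alpha,\beta\le n-2.
\eqno(9) $$
Then $a,b\ge0$ and $(n-1)(a+b)\ge A+B-2n>(n-1)^2$. Hence $a+b\ge n$, and both
$\alpha$ and $\beta$ are at most $a+b-2$. Begin with a list
$$ (\pm1,0,\dots,0,\pm1) $$
containing $L\ge1$ zeros. Take two plus signs if $b=0$, two minus signs if
$a=0$, and one of each otherwise. In every case $(D,U)=(2,2)$. Make $a+b-2$
insertions by Lemma 5.2 to reach $a$ positive and $b$ negative entries, raising
$D$ in the first $\alpha$ insertions only and $U$ in the first $\beta$ only.
By (8) and (9) we obtain an element of $J(A,B)$. Its projective degree is the
length of the list, which exceeds $L$, and $L$ is arbitrary.
\end{proof}

Put $M=4n^2-2n$. For $n\ge2$ we have $n^2+2\le M$ and $n^2-2n+2\le M-1$. Thus
Theorem 5.1 contains every assertion of [DL3, Theorem 8.2]. We do not claim
that $n^2+2$ is the smallest possible threshold.

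\begin{example}
Let $n=3$ and $(A,B)=(8,3)$. Then (9) gives $(a,b)=(3,0)$ and
$(\alpha,\beta)=(0,1)$. One insertion produces the list
$(\frac12,1,0,\dots,0,1)$. Indeed, for every $m\ge3$, the polynomial
$$ (x_1+x_2+x_3-1)\bigl(\tfrac12+x_1+x_1^m\bigr) $$
has eight positive and three negative coefficients.
\end{example}

\begin{corollary}
Suppose $n,A,B\ge2$ and $A+B\ge n^2+2$. Then there are monomial mappings from
$S^{2n-1}$ to $HQ(A,B)$ of arbitrarily large degree whose images are contained
in no hyperplane.
\end{corollary}

\begin{proof}
Take the mappings $(f,g)$ given by the lists above. One component is a nonzero
constant times a power of $z_{n+1}$, so each mapping is defined on the whole
sphere. A linear combination of the components that vanishes on the sphere
vanishes identically, and the components are linearly independent.
\end{proof}

Dividing by a component of $g$ gives the affine form of this statement, as in
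[DL3, Corollary 8.2].

\section{bibliography}

[CGYY] Chen, J., Gao, Y., Yin, W., and Yuan, P., Degree estimates for rational
proper maps between balls, arXiv:2612.43394.
\medskip

[DL1] D'Angelo, J. and Lebl, J., Complexity results for CR mappings between
spheres, {\it Int. J. Math.} 20 (2009), 149--166.
\medskip

[DL2] D'Angelo, J. and Lebl, J., On the complexity of proper holomorphic
mappings between balls, {\it Complex Var. Elliptic Equ.} 54 (2009), 187--204.
\medskip

[DL3] D'Angelo, J. and Lebl, J., Hermitian symmetric polynomials and CR
complexity, arXiv:1003.0126.
\medskip

[F] Forstneri\v c, F., Extending proper holomorphic mappings of positive
codimension, {\it Invent. Math.} 95 (1989), 31--61.
\medskip

[GN] Gao, Y. and Ng, S.-C., Local orthogonal maps and rigidity of holomorphic
mappings between real hyperquadrics, arXiv:2110.04046.
\medskip

[GLV] Grundmeier, D., Lebl, J., and Vivas, L., Bounding the rank of Hermitian
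forms and rigidity for CR mappings of hyperquadrics, arXiv:1110.4082.
\medskip

[M] Meylan, F., Degree of a holomorphic map between unit balls from ${\bf C}^2$
to ${\bf C}^n$, {\it Proc. Amer. Math. Soc.} 134 (2006), 1023--1030.

\end{document}
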